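\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\dn}{\partial_\nu}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Detecting nonlinear corrosion\\ with almost Lipschitz stability}
\author{Claude}
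\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a Lipschitz corrosion law, acting on an inaccessible part of the boundary of a conductor, from electrostatic measurements on another part. The known stability estimates are logarithmic. We prove that, if the corroded surface contains a smooth piece, a bounded finite dimensional family of currents determines the law with H\"older stability of any prescribed exponent less than one. The exponent one cannot be reached, and finitely many currents cannot give more than a logarithmic rate.
\end{abstract}

\section{Introduction}
This paper concerns the stable recovery of the function $f$ in the boundary value problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\Delta u=0\ , & \mbox{in $\Om$ ,}\\
\dn u=g\ , & \mbox{on $\G_2$ ,}\\
\dn u=f(u)\ , & \mbox{on $\G_1$ ,}\\
u=0\ , & \mbox{on $\G_D$ .}
\end{array}
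\right.
\end{equation}
Here $\Om\subset\R^n$, $n\ge2$, has its boundary split into the three parts $\G_1,\G_2,\G_D$, and $\nu$ is the outer normal.

The problem is a model of electrochemical corrosion \cite{VX,KV}. The law $f$ links voltage and current on the corroding surface $\G_1$, which is out of reach. Currents are applied and voltages are read on $\G_2$, while $\G_D$ is grounded. All that we assume on the law is
\begin{equation}\label{Lip}
f(0)=0\ ,\qquad |f(s)-f(t)|\le L|s-t|\quad\mbox{for all } s,t\in\R\ .
\end{equation}
In particular, for a given $g$, problem \eqref{P} may have no solution or several.

Alessandrini and Sincich \cite{AS1} proved that one pair of Cauchy data on $\G_2$, known up to an error $\eps$, determines $f$ up to an error $|\log\eps|^{-\vartheta}$, with $0<\vartheta<1$, on an interval contained in the range of $u$ on $\G_1$. The logarithm comes from the Cauchy problem which carries the data from $\G_2$ to $\G_1$. It therefore looks like the price to be paid for the inaccessibility of $\G_1$.

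We show that this price need not be paid if the current is allowed to vary. Assume that $\Om$ is a Lipschitz domain and that $\G_1$ contains a smooth piece, however small. Our main result, Theorem \ref{main}, is that for every $\theta<1$ there is a finite dimensional space of currents, independent of the laws, such that
$$\|f_1-f_2\|_{L^\infty(-R,R)}\le C R^{1-\theta}\eps^{\theta}\qquad\mbox{for every } R>0\ .$$
Here $\eps$ bounds the discrepancy of the Cauchy data for the currents of size $O(R)$ in that space. The measurements are taken on an arbitrarily small part of $\G_2$. The interval $(-R,R)$ is prescribed, and only potentials which stay in $[-R,R]$ on $\G_1$ are used.

A H\"older estimate survives when the two specimens being compared have different shapes, or different laws, away from the smooth piece (Theorem \ref{local}). For well-posed problems a number of experiments which is a power of $1/\eps$ is enough (Corollary \ref{finite}). Conversely, Theorem \ref{limits} shows that this number cannot be smaller than a power of $1/\eps$, and that the estimate is false for $\theta=1$.

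Let us describe the mechanism. An oscillation of $h=f_1-f_2$ is normally invisible from $\G_2$, because $h(u)$ then oscillates along $\G_1$. It is not invisible at a point where $u$ is very flat. As a preliminary step, in Theorem \ref{flat}, we drive the nonlinear problem from $\G_2$ so that, for any level $s$, the potential behaves like $s(1-c|y|^m)$ near a point $y=0$ of $\G_1$. A suitable average of $h(u)$ is then an Abel transform of $h$ of order $(n-1)/m$, and this order is as small as we please. A Carleman estimate shows that such an average is determined by the data with H\"older stability. The essential point is that the exponent in this last step does not depend on $m$.

For problem \eqref{P}, a reconstruction procedure was proposed in \cite{AS2}. Fasino and Inglese studied identifiability and local stability \cite{FI1} and obtained a logarithmic estimate \cite{FI2}. Johansson \cite{J} proved uniqueness results from many measurements for laws depending also on $x$. For a linear law with a variable coefficient, we refer to \cite{ADR} for logarithmic stability, and to \cite{Si,HM} for Lipschitz stability with finitely many unknowns.

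H\"older estimates for nonlinear terms depending on $u$ alone are known for other equations; see R\"osch \cite{Ro}, Choulli \cite{Ch}, Kian \cite{Ki}, and Kian, Liu, Wang and Zheng \cite{KLWZ}. There the nonlinearity acts at, or right up to, the place where the measurements are taken. The last paper also lets the maximum of $u$ sweep the range of interest. It relies on positivity, and its exponent deteriorates with the number of sign changes of $h$. We know of no earlier H\"older estimate for \eqref{P} which is uniform on an infinite dimensional class such as \eqref{Lip}.

Among the tools, we borrow the Runge approximation argument of Lax \cite{Lax}. Solving a nonlinear problem by adjusting the boundary data in a finite dimensional space is a device used, near a given solution, in \cite{JNS,J}. The lower bound for finitely many currents is in the spirit of \cite{Ma,KRS}.

Our results have two limitations. The space of currents and the constants come from compactness arguments and are not explicit. Moreover, the smoothness of one piece of $\G_1$ is really used, and we do not know whether H\"older stability holds when $\G_1$ is merely $C^{1,\alpha}$, as in \cite{AS1}.

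\subsection{Plan of the paper}
Section 2 contains the hypotheses and the statements. In Section 3 we prove an approximation property of the potentials on $\G_1$, from which we obtain suitable test functions (Proposition \ref{test}) and Theorem \ref{flat}. In Section 4 we study the Abel transform (Lemmas \ref{abel} and \ref{averages}), prove an estimate for a Cauchy problem with a rough boundary source (Proposition \ref{carleman}), and deduce the stability results. Section 5 is devoted to Theorem \ref{limits}.

\section{Main assumptions and results}
\subsection{Preliminaries}
{\it A priori information on the domain}
\medskip

\noindent The set $\Om$ is a bounded connected Lipschitz domain. The sets $\G_1,\G_2$ are nonempty, disjoint and relatively open in $\partial\Om$, and $\G_D=\partial\Om\setminus(\G_1\cup\G_2)$ has positive surface measure. We assume that
\begin{equation}\label{H}
\mbox{some nonempty open part of $\G_1$ is a $C^\infty$ hypersurface.}
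\end{equation}
Near this part we use boundary normal coordinates $(y,\rho)$. Thus $\rho$ is the distance from $\partial\Om$, and $y\in\R^{n-1}$ is a coordinate of the nearest boundary point. Let $B_r=\{|y|<r\}$. After a dilation of $y$, the coordinates are defined near $\overline{B_6}\times[0,\rho_0]$ for some $\rho_0>0$. We identify $\overline{B_6}$ with a subset of $\G_1$, and we set
$$Q=B_6\times(0,\rho_0)\subset\Om\ ,\qquad \cA=\{1/2\le|y|\le1\}\ .$$
In these coordinates $\dn=-\partial_\rho$, and the principal part of $\Delta$ has the form $\partial_\rho^2+\sum a^{ij}(y,\rho)\partial_{y_i}\partial_{y_j}$.

\medskip
\noindent{\it A priori information on the boundary data}
\medskip

\noindent We fix an open cylinder $\cC$, as small as we please, in which $\partial\Om$ is a Lipschitz graph and such that $\overline\cC\cap\partial\Om\subset\G_2$. Voltages are measured on $\Sigma=\cC\cap\partial\Om$. The applied currents belong to the space $\cD$ of Lipschitz functions with compact support in $\Sigma$.

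\medskip
\noindent{\it A priori information on the nonlinear term}
\medskip

\noindent We denote by $\cF_L$ the set of functions satisfying \eqref{Lip}. Let $V$ be the space of functions in $H^1(\Om)$ whose trace vanishes on $\G_D$, and let $\cE(u,\psi)=\int_\Om\nabla u\cdot\nabla\psi$. A solution of \eqref{P} with law $f$ and current $g\in L^2(\G_2)$ is a function $u\in V$ such that
$$\cE(u,\psi)=\int_{\G_2}g\psi+\int_{\G_1}f(u)\psi\qquad\mbox{for every }\psi\in V\ .$$
All Neumann and Robin conditions below are meant in this weak sense.

Given a finite dimensional space $\cG\subset\cD$ and a number $E>0$, we let $\cS(f,R)$ be the set of solutions $u$ with law $f$ whose current $g$ satisfies
\begin{equation}\label{S}
g\in\cG\ ,\qquad \|g\|_{L^2(\Sigma)}+\|u\|_{H^1(\Om)}\le ER\ ,\qquad |u|\le R\ \mbox{ on }\G_1\ .
\end{equation}

Fix $L_0\in(0,L]$ such that $L_0\|z\|^2_{L^2(\G_1)}\le\frac12\cE(z,z)$ for all $z\in V$. Let $\cF_L^0$ be the set of $f\in\cF_L$ with $f'\le L_0$ a.e.; it contains all the nonincreasing laws in $\cF_L$. For $f\in\cF^0_L$ the problem is strongly monotone. Hence it has exactly one solution $u[f,g]$, and
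\begin{equation}\label{wp}
\|u[f,g]-u[f,\tilde g]\|_{H^1(\Om)}\le C\|g-\tilde g\|_{L^2(\G_2)}\ .
\end{equation}

By \emph{a priori data} we mean $\Om$, $\G_1$, $\G_2$, $\cC$, the coordinates $(y,\rho)$ and $L$. No constant will depend on the individual laws.

\subsection{Main theorems}
\begin{theorem}[Potentials with a flat extremum]\label{flat}
Let $m\ge2$ be an even integer and let $t_0>0$. There exist a finite dimensional space $\cG\subset\cD$ and $E>0$, depending only on $m$, $t_0$ and the a priori data, with the following property. For every $f\in\cF_L$ and every $s\ne0$ there is $u\in\cS(f,|s|)$ such that $u=se^{-U}$ on $\overline{B_4}$, where
\begin{equation}\label{U}
U(y)=t_0|y|^m(1+b(y))\ ,\qquad \|b(r\,\cdot)\|_{C^{1,1/2}(\cA)}\le\frac{r^{1/2}}{10}\quad\mbox{for }0<r\le4\ .
\end{equation}
\end{theorem}

In the next statement the competing potential $u_2$ is defined only in a region $O$ which joins $\Sigma$ to the smooth piece. It may therefore come from a specimen about which nothing is known outside $O$.

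\begin{theorem}[H\"older stability from one piece of the boundary]\label{local}
Let $O\subset\Om$ be a connected open set containing $Q$ and $\cC\cap\Om$. There is $\tau\in(0,1)$, depending only on $O$, $\cC$ and the coordinates, such that for every $\theta\in(0,1)$ there exist $\cG$, $E$ and $C$, depending only on $\theta$, $O$ and the a priori data, for which the following holds.

Let $f_1,f_2\in\cF_L$, $R>0$ and $0<\eps\le M$. Suppose that for every $u_1\in\cS(f_1,R)$ there is a harmonic function $u_2\in H^1(O)$ with $\dn u_2=f_2(u_2)$ on $B_6$ and
$$\|u_1-u_2\|_{H^1(O)}\le M\ ,\qquad \|u_1-u_2\|_{L^2(\Sigma)}+\|\dn u_1-\dn u_2\|_{L^2(\Sigma)}\le\eps\ .$$
Then
$$\|f_1-f_2\|_{L^\infty(-R,R)}\le CR^{1-\theta}\big(\eps^\tau M^{1-\tau}\big)^\theta\ .$$
\end{theorem}

\begin{theorem}[Almost Lipschitz stability for the nonlinear term]\label{main}
For every $\theta\in(0,1)$ there exist a finite dimensional space $\cG\subset\cD$ and constants $E,C$, depending only on $\theta$ and the a priori data, for which the following holds.

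Let $f_1,f_2\in\cF_L$ and $R,\eps>0$. Suppose that for every $u_1\in\cS(f_1,R)$, with current $g_1$, there is a solution $u_2$ of \eqref{P}, with law $f_2$ and some current $g_2$, such that
\begin{equation}\label{close}
\|u_1-u_2\|_{L^2(\Sigma)}+\|g_1-g_2\|_{L^2(\G_2)}\le\eps\ .
\end{equation}
Then
$$\|f_1-f_2\|_{L^\infty(-R,R)}\le CR^{1-\theta}\eps^\theta\ .$$
\end{theorem}

No bound on $u_2$ is required here. If it is known that $|u_2|\le R'$ on $\G_1$, with $R'\ge R$, then the laws may be replaced by functions which are constant outside $[-R',R']$. In this way the theorem covers locally Lipschitz laws, such as the exponential ones of \cite{VX,KV}.

\begin{corollary}[Finitely many experiments]\label{finite}
Let $\theta,\cG,E$ be as in Theorem \ref{main} and let $N=\dim\cG$. For every $J\ge1$ there are currents $g_1,\dots,g_J\in\cG$, of norm at most $E$, such that for all $f_1,f_2\in\cF^0_L$
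$$\|f_1-f_2\|_{L^\infty(-1,1)}\le C\Big(\max_j\|u[f_1,g_j]-u[f_2,g_j]\|_{L^2(\Sigma)}+J^{-1/N}\Big)^\theta\ ,$$
with $C$ independent of $J$.
\end{corollary}

\begin{theorem}[Limits of stability]\label{limits}
{\rm (i)} Suppose that all of $\G_1$ is of class $C^\infty$. There are laws $f_\delta\in\cF_L^0$, $0<\delta<1/2$, with $\|f_\delta\|_{L^\infty(-1,1)}=L_0\delta$, such that for every $E>0$
$$\sup\big\{\|u[f_\delta,g]-u[0,g]\|_{H^1(\Om)}:\ \|u[0,g]\|_{H^1(\Om)}\le E\big\}=o(\delta)\quad\mbox{as }\delta\to0\ .$$
Hence Theorem \ref{main} is false for $\theta=1$.

{\rm (ii)} There is $c>0$, depending only on the a priori data, with the following property. For any currents $g_1,\dots,g_J\in L^2(\G_2)$, any interval $I\subset(0,1)$ and any $\eps\in(0,1/2)$ there are $f_1,f_2\in\cF_L^0$ such that
$$\max_j\|u[f_1,g_j]-u[f_2,g_j]\|_{L^2(\Sigma)}\le\eps\ ,\qquad \|f_1-f_2\|_{L^\infty(I)}\ge\frac{c\,|I|}{J\,|\log\eps|^n}\ .$$
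\end{theorem}

\section{Potentials with a flat extremum}
In this section the even integer $m$ is fixed, and constants may depend on it.

For $\Lambda\in V^*$, let $K\Lambda\in V$ be the solution of $\cE(K\Lambda,\psi)=\langle\Lambda,\psi\rangle$ for all $\psi\in V$. Functions on $\Om$, on $\G_1$ or on $\Sigma$ are regarded as elements of $V^*$ by integration. Thus $u$ solves \eqref{P} if and only if $u=Kg+Kf(u)$. The trace of $K\Lambda$ on $\G_1$ is denoted by the same symbol.

We shall use the following standard estimates; see \cite[Chapters 6 and 8]{GT} and \cite{Li}. Let $p=\frac43(n-1)$, so that $p>n-1$. If $\langle\Lambda,\psi\rangle=\int_{\G_1}S\psi+\int_\Om(F\psi+{\bf b}\cdot\nabla\psi)$, then
\begin{equation}\label{global}
\|K\Lambda\|_{H^1(\Om)}+\|K\Lambda\|_{L^\infty(\Om)}\le C\big(\|S\|_{L^p}+\|F\|_{L^\infty}+\|{\bf b}\|_{L^{2n}}\big)\ .
\end{equation}
Next, let $z=KS$ with $S\in L^\infty(\G_1)$. For $x\in\overline\Om$ and small $r$, Moser's estimate gives
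\begin{equation}\label{moser}
\sup_{\Om\cap B(x,r)}|z|\le C\big(r^{-n/2}\|z\|_{L^2(\Om\cap B(x,2r))}+r\|S\|_{L^\infty}\big)\ ,
\end{equation}
where $B(x,r)$ is a ball in $\R^n$. On the smooth piece we have $\|z\|_{C^{7/8}(\overline{B_5})}\le C\|S\|_{L^\infty}$. Finally, if $B_{2r}(y)\subset B_6$, the Schauder estimates read
\begin{equation}\label{schauder}
\begin{aligned}
\|z\|'_{C^{1,3/4}(B_r(y))}&\le C\big(\|z\|_{L^\infty(\Om)}+r\|S\|'_{C^{3/4}(B_{2r}(y))}\big)\ ,\\
\|z\|'_{C^l(B_r(y))}&\le C_l\|z\|_{L^\infty(\Om)}\qquad\mbox{if $S=0$ on $B_{2r}(y)$ .}
\end{aligned}
\end{equation}
The primes mean that the norms are computed after rescaling the ball to unit size. Estimates \eqref{moser} and \eqref{schauder} are local, and we also apply them to local solutions.

We introduce three Banach spaces of functions on $\G_1$, with the norms
\begin{align*}
\|\varphi\|_{X_1}&=\|\varphi\|_{L^\infty(\G_1)}+\|\varphi\|_{C^{3/4}(\overline{B_5})}\ ,\\
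\|\varphi\|_{X_0}&=\|\varphi\|_{X_1}+\sup_{0<r\le4}r^{-m-1/2}\|\varphi(r\,\cdot)\|_{C^{1,1/2}(\cA)}\ ,\\
\|S\|_{Y}&=\|S\|_{X_1}+\sup_{0<r\le4}r^{-m}\|S(r\,\cdot)-S(0)\|_{C^{3/4}(\cA)}\ .
\end{align*}
Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. Let $\cP$ be the space of the functions $\chi P$, where $P$ is a polynomial in $y$ of degree at most $m$. Since $X_0\cap\cP=\{0\}$, we may form the Banach space $X=X_0\oplus\cP\subset X_1$. We denote by $\pi:X\to\cP$ the projection. By Taylor's formula, for every fixed $r\in(0,1)$,
\begin{equation}\label{taylor}
\|\varphi\|_X\le C_r\big(\|\varphi\|_{X_1}+\|\varphi\|_{C^{1,1/2}(\overline{B_4})}+\|\varphi\|_{C^{m+1}(\overline{B_r})}\big)\ .
\end{equation}

\begin{lemma}[Compactness]\label{compact}
The operators $K:L^\infty(\G_1)\to X_1$ and $K:Y\to X$ are compact. In particular, if $S_i\to S$ a.e.\ and the sequence is bounded in $L^\infty(\G_1)$, respectively in $Y$, then $KS_i\to KS$ in $X_1$, respectively in $X$.
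\end{lemma}

\begin{proof}
Let $S_i$ be bounded in $L^\infty$. A subsequence of $KS_i$ converges in $L^2(\Om)$. Applying \eqref{moser} to differences, with $r$ small, we see that it converges uniformly. As it is bounded in $C^{7/8}(\overline{B_5})$, it converges in $X_1$.

Let now $\|S\|_Y\le1$. Put $r_j=2^{-j}$ and write
$$S=S(0)\chi+(1-\chi)S+\sum_{j\ge0}S^j\ ,\qquad S^j=\big(\chi(y/r_j)-\chi(y/r_{j+1})\big)(S-S(0))\ .$$
The map $S\mapsto S(0)K\chi$ has rank one. Each of the other terms vanishes on a fixed ball about the origin. By the first part of the proof, \eqref{schauder} and \eqref{taylor}, each of them gives a compact operator from $Y$ to $X$. It is therefore enough to show that $z=KS^j$ satisfies
\begin{equation}\label{tail}
\|z\|_X\le Cr_j^{1/4}\ .
\end{equation}

The function $S^j$ is supported in $\{r_j/4\le|y|\le r_j\}$, and $\|S^j(r_j\,\cdot)\|_{C^{3/4}}\le Cr_j^m$. Hence $\|z\|_{X_1}\le Cr_j^m$ and, by \eqref{global}, $\|z\|_{L^\infty(\Om)}\le Cr_j^{m+3/4}$. By \eqref{schauder}, the derivatives of order $l$ of $z$ on $B_{r_j/8}$ are $O(r_j^{m+3/4-l})$. In particular the Taylor polynomial $P$ of $z$ at $y=0$, of degree $m$, has coefficients $O(r_j^{3/4})$. For $r\le r_j/8$ Taylor's formula gives
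$$\|(z-\chi P)(r\,\cdot)\|_{C^{1,1/2}(\cA)}\le Cr_j^{m+3/4}(r/r_j)^{m+1}\le Cr_j^{1/4}r^{m+1/2}\ .$$
For $r_j/8\le r\le4$ we estimate $z$ by \eqref{schauder} and $\chi P$ directly. We obtain
$$\|(z-\chi P)(r\,\cdot)\|_{C^{1,1/2}(\cA)}\le Cr_j^{m+3/4}(r/r_j)^{m}\le Cr_j^{1/4}r^{m+1/2}\ .$$
This proves \eqref{tail}. The last assertion follows from compactness, because $KS_i\to KS$ in $V$.
\end{proof}

Let $\cH$ and $\cH_1$ be the closures of $\{Kg:g\in\cD\}$ in $X$ and in $X_1$ respectively. Note that $\cH\subset\cH_1$.

\begin{lemma}[Runge approximation]\label{runge}
We have $C_c^\infty(B_6)\subset\cH$, $K(Y)\subset\cH$ and $K(L^\infty(\G_1))\subset\cH_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: $K\Lambda\in\cH$ whenever $\Lambda\in V^*$ has compact support in $\Om$.}
Choose a connected open set $O'\subset\Om$ which contains $\cC\cap\Om$ and the support of $\Lambda$, and whose closure does not meet $\overline{\G_1}$. Let $\Om'=\{x\in\Om:{\rm dist}(x,\G_1)<d\}$, with $d$ so small that $\overline{\Om'}\cap\overline{O'}=\emptyset$. For $g\in\cD$, the function $z=K\Lambda-Kg$ solves the homogeneous problem near $\overline{\G_1}$. By \eqref{moser}--\eqref{taylor}, $\|z\|_X\le C\|z\|_{L^2(\Om')}$. So it suffices to approximate in $L^2(\Om')$.

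Let $F\in L^2(\Om')$ be orthogonal to all the functions $Kg$, and set $W=KF$. Then $\int_\Sigma gW=\int_{\Om'}F\,Kg=0$ for all $g\in\cD$. Thus $W$ has zero Cauchy data on $\Sigma$, and its extension by zero is harmonic in $O'\cup\cC$. It follows that $W=0$ in $O'$, whence $\int_{\Om'}F\,K\Lambda=\langle\Lambda,W\rangle=0$. The claim is proved.

\emph{Step 2: $\phi-KS\in\cH$ for all $\phi,S\in C_c^\infty(B_6)$.}
Solve the Cauchy problem as a formal power series in $\rho$ and apply Borel's lemma. This gives a smooth function $\Phi$, with compact support in $B_6\times[0,\rho_0)$, such that $\Phi=\phi$ and $\dn\Phi=S$ on $B_6$, and such that $F=-\Delta\Phi$ vanishes to infinite order at $\rho=0$. We have $\Phi=KS+KF$. Cutting off $F$ near $\rho=0$ we get $F_i\in C_c^\infty(Q)$ with $F_i\to F$ in $C^\infty(\overline Q)$. By \eqref{global} and elliptic regularity, $KF_i\to KF$ in $X$. Hence $\phi-KS=KF\in\cH$ by Step 1. In particular $\phi$ and $KS$ both belong to $\cH$.

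\emph{Step 3: $KS\in\cH$ if $S\in L^\infty(\G_1)$ vanishes on $B_{11/2}$.}
By a partition of unity we may assume that $S$ is supported in a small Lipschitz chart, at positive distance from $\overline{B_5}$. Let $e$ be the inward vertical direction of the chart, and set $\langle\Lambda_\delta,\psi\rangle=\int_{\G_1}S(x)\psi(x+\delta e)\,d\sigma(x)$. For small $\delta>0$ this functional has compact support in $\Om$. Integration along vertical segments gives $\langle\Lambda_\delta-S,\psi\rangle=\int_\Om{\bf b}_\delta\cdot\nabla\psi$, where ${\bf b}_\delta$ is uniformly bounded and is supported in a set of measure $O(\delta)$ away from $\overline{B_5}$. By \eqref{global}, \eqref{schauder} and \eqref{taylor}, $K\Lambda_\delta\to KS$ in $X$, and Step 1 applies.

\emph{Step 4: conclusion.}
Let $S\in Y$. The functions $S-\chi(y/r_j)(S-S(0))$ are bounded in $Y$ and converge to $S$ a.e. By Lemma \ref{compact} we may then assume that $S$ is constant near the origin. By Step 3 we may also assume that it has compact support in $B_6$. Let $\omega_\delta$ be a mollifier supported in $B_\delta$. For small $\delta$ the functions $(\omega_\delta*S)((1-\delta)y)$ belong to $C_c^\infty(B_6)$ and are bounded in $Y$. Along a sequence $\delta\to0$ they converge to $S$ a.e. Thus $KS\in\cH$ by Step 2 and Lemma \ref{compact}. For $S\in L^\infty(\G_1)$, the same splitting and mollification give $KS\in\cH_1$.
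\end{proof}

\begin{lemma}[Continuous choice of the current]\label{choice}
Let $\cK\subset\cH$ be compact in $X$ and let $\eta>0$. There are a finite dimensional space $\cG\subset\cD$ and a continuous map $g:\cK\to\cG$ such that
$$Kg(\phi)-\phi\in X_0\ ,\qquad\|Kg(\phi)-\phi\|_{X_0}\le\eta\qquad\mbox{for every }\phi\in\cK\ .$$
The same is true with $\cH$ replaced by $\cH_1$, and with both $X$ and $X_0$ replaced by $X_1$.
\end{lemma}

\begin{proof}
Cover $\cK$ by finitely many open balls of radius $\eta'$ with centres $Kg_i$, $g_i\in\cD$. Let $\alpha_i$ be a subordinate partition of unity and put $g_0(\phi)=\sum\alpha_i(\phi)g_i$. Then $Kg_0(\phi)-\phi$ has norm at most $\eta'$. This settles the case of $X_1$.

In the case of $X$ we must remove the polynomial part. Since $\cP\subset\cH$, the space $\{\pi Kg:g\in\cD\}$ is dense in the finite dimensional space $\cP$, hence equal to it. So there is a linear map $\ell:\cP\to\cD$ such that $\pi K\ell$ is the identity. The map $g(\phi)=g_0(\phi)-\ell\big(\pi(Kg_0(\phi)-\phi)\big)$ satisfies $\pi(Kg(\phi)-\phi)=0$ and $\|Kg(\phi)-\phi\|_{X_0}\le C\eta'$, with $C$ independent of $\eta'$.
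\end{proof}

\begin{proposition}[Test functions]\label{test}
Given $\eta,C_1>0$, there is $C_2>0$ with the following property. Let $q\in L^\infty(\G_1)$ satisfy $|q|\le L$, and let $v_0$ be supported in $\overline{B_1}$ with $\|v_0\|_{C^{1/2}}\le C_1$. Then there is a harmonic function $v\in V$ such that
$$\dn v=qv\ \mbox{ on }\G_1\ ,\qquad\|v-v_0\|_{C^{1/3}(\overline{B_5})}\le\eta\ ,\qquad\|v\|_{H^1(\Om)}\le C_2\ .$$
\end{proposition}

\begin{proof}
Mollify $v_0$, at a scale depending only on $\eta$ and $C_1$, to get $v_1\in C^\infty_c(B_2)$ with $\|v_1-v_0\|_{C^{1/3}}\le\eta/2$. For $\|\varphi\|_{X_1}\le1$ put
$$S_\varphi=q(v_1+\varphi)\ ,\qquad \phi_\varphi=v_1-KS_\varphi\ .$$
By Lemmas \ref{compact} and \ref{runge}, all the functions $\phi_\varphi$ lie in a compact set $\cK\subset\cH_1$ which does not depend on $q$ and $v_0$. Let $g$ be given by Lemma \ref{choice}, with an accuracy $\eta'\le1$. The map $\varphi\mapsto Kg(\phi_\varphi)-\phi_\varphi$ is continuous and sends the ball of radius $\eta'$ of $X_1$ into a compact subset of itself. By Schauder's theorem it has a fixed point $\varphi$.

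The function $v=KS_\varphi+Kg(\phi_\varphi)$ has trace $v_1+\varphi$ on $\G_1$, so that $\dn v=S_\varphi=qv$ there. It is bounded in $H^1(\Om)$ because $g$ is bounded on $\cK$. It remains to take $\eta'$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
If $u$ is a solution for the law $t\mapsto f(st)/s$, which belongs to $\cF_L$, then $su$ is a solution for $f$. So we may assume that $s=1$. Choose $T\in C_c^\infty(B_6)$ with $T=e^{-t_0|y|^m}$ on $\overline{B_5}$ and $0\le T\le e^{-t_0}$ outside $B_1$. For $\|\varphi\|_{X_0}\le1$ put
$$S_\varphi=f(T+\varphi)\ ,\qquad\phi_\varphi=T-KS_\varphi\ .$$
We have $S_\varphi(0)=f(1)$ and, by \eqref{Lip},
$$\|S_\varphi(r\,\cdot)-f(1)\|_{C^{3/4}(\cA)}\le L\|(T-1+\varphi)(r\,\cdot)\|_{C^{3/4}(\cA)}\le Cr^m\ .$$
Hence $S_\varphi$ is bounded in $Y$, uniformly in $f$ and $\varphi$. By Lemmas \ref{compact} and \ref{runge}, the functions $\phi_\varphi$ lie in a compact set $\cK\subset\cH$ independent of $f$, and $\varphi\mapsto\phi_\varphi$ is continuous from the unit ball of $X_0$ to $X$.

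Let $\cG$ and $g$ be given by Lemma \ref{choice}, with $\eta\le1$. By Schauder's theorem the map $\varphi\mapsto Kg(\phi_\varphi)-\phi_\varphi$ has a fixed point $\varphi$ with $\|\varphi\|_{X_0}\le\eta$. Then $u=KS_\varphi+Kg(\phi_\varphi)$ has trace $T+\varphi$ on $\G_1$. Therefore it solves \eqref{P} with the current $g(\phi_\varphi)\in\cG$. The current and the $H^1$ norm of $u$ are bounded independently of $f$, which defines $E$.

Finally, $T$ is smooth and positive on $\overline{B_4}$. If $\eta$ is small enough, depending only on $m$ and $t_0$, then
$$b=-\frac{\log(1+\varphi/T)}{t_0|y|^m}$$
satisfies \eqref{U}, and $u=e^{-U}$ on $\overline{B_4}$. In particular $0<u\le1$ there. On the rest of $\G_1$ we have $|u|\le e^{-t_0}+\eta\le1$.
\end{proof}

\section{The stability estimates}
From now on $m$ is an even integer such that
$$\kappa=\frac{n-1}{m}<\frac14\ .$$
Let $k(a)=a^{\kappa-1}e^{-a}/\Gamma(\kappa)$ for $a>0$, and $k(a)=0$ for $a\le0$. Let $H$ be a bounded continuous function on $(-\infty,0]$. For $\mu\in L^1(\R)$ supported in $[0,\infty)$ and $t\le0$ we write
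$$(\mu*H)(t)=\int_0^\infty H(t-a)\mu(a)\,da\ ,\qquad A=\sup_{t\le0}|(k*H)(t)|\ ,$$
and
$$\|\mu\|_\kappa=\|\mu\|_{L^1}+\int_0^\infty\|\mu-\mu(\cdot-a)\|_{L^1}\frac{da}{a^{1+\kappa}}\ .$$
The dilation $\mu^\delta(a)=\delta^{-1}\mu(a/\delta)$ satisfies $\|\mu^\delta\|_\kappa\le\max\{1,\delta^{-\kappa}\}\|\mu\|_\kappa$. If $\mu$ is supported in a fixed bounded interval, then
\begin{equation}\label{emb}
\|\mu\|_\kappa\le C\|\mu\|_{H^{1/4}(\R)}\ ,
\end{equation}
because $\|\mu-\mu(\cdot-a)\|_{L^1}\le C\min\{1,a^{1/4}\}\|\mu\|_{H^{1/4}}$.

\begin{lemma}[Abel inversion]\label{abel}
For every $t\le0$ we have $|(\mu*H)(t)|\le A\|\mu\|_\kappa$. If $|H|\le2L$ and $H$ is $2L$-Lipschitz, then $\sup|H|\le CA^{1/(1+\kappa)}$.
\end{lemma}

\begin{proof}
We use Marchaud's formula for the fractional derivative \cite{SKM}. Assume that $\|\mu\|_\kappa<\infty$, and set
$$\tilde\mu=\mu+\frac{\kappa}{\Gamma(1-\kappa)}\int_0^\infty\big(\mu-\mu(\cdot-a)\big)e^{-a}\frac{da}{a^{1+\kappa}}\ .$$
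This function is supported in $[0,\infty)$, and $\|\tilde\mu\|_{L^1}\le\|\mu\|_\kappa$. Recall that $\int_0^\infty(1-e^{-za})a^{-1-\kappa}da=\Gamma(1-\kappa)z^\kappa/\kappa$ for ${\rm Re}\,z>0$. Hence the Fourier transform of $\tilde\mu$ is $(1+i\xi)^\kappa\hat\mu(\xi)$. Since $\hat k=(1+i\xi)^{-\kappa}$, we get $\mu=\tilde\mu*k$, and the first assertion follows.

Taking $\mu=\delta^{-1}{\bf 1}_{[0,\delta]}$ we obtain $|H(t)|\le CA\delta^{-\kappa}+2L\delta$ for $0<\delta\le1$. As $A\le2L$, we may choose $\delta=(A/2L)^{1/(1+\kappa)}$, or let $\delta\to0$ if $A=0$.
\end{proof}

Let $\vartheta$ be a smooth function equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$, and put $k_0(a)=k(a)\vartheta(a/t_0)$. As $t_0\to\infty$, the difference $k-k_0$ tends to zero in $W^{1,1}(\R)$. We fix $t_0$, depending only on $\kappa$, such that $\|k-k_0\|_\kappa\le1/4$. Then
\begin{equation}\label{trunc}
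|(k*H)(t)-(k_0*H)(t)|\le A/4\qquad\mbox{for every }t\le0\ .
\end{equation}
For a function $F$ on $B_4$ we define
$$\|F\|_*=\sup\Big\{\Big|\int Fe\,d\sigma\Big|:\ {\rm supp}\,e\subset\{1\le|y|\le4\},\ \|e\|_{H^{1/4}(\R^{n-1})}\le1\Big\}\ .$$

\begin{lemma}[Averages near a flat extremum]\label{averages}
Let $U$ satisfy \eqref{U}, let $t\le0$, and let $F=H(t-U)$ on $B_4$. There is $C_1$, depending only on $m$ and the coordinates, such that:
\begin{itemize}
\item[\rm(i)] there is $v_0$, supported in $\overline{B_1}$, with $\|v_0\|_{C^{1/2}}\le C_1$ and $\int Fv_0\,d\sigma=(k_0*H)(t)$;
\item[\rm(ii)] $\|F\|_*\le C_1A$;
\item[\rm(iii)] $|\int Fe\,d\sigma|\le C_1A\|e\|_{C^{1/3}}$ for every $e$ with compact support in $B_4$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $d\sigma=\Theta(y)\,dy$. By \eqref{U}, the functions $b$ and $y\cdot\nabla b$, set equal to zero at the origin, are bounded in $C^{1/2}(\overline{B_4})$ and have modulus at most $1/5$. Thus
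\begin{equation}\label{radial}
y\cdot\nabla U=t_0|y|^m\big(m(1+b)+y\cdot\nabla b\big)\ge t_0|y|^m\ .
\end{equation}

(i) Define
$$v_0=\frac{k_0(U)\;y\cdot\nabla U}{|S^{n-2}|\,|y|^{n-1}\Theta}=\frac{t_0^\kappa\,(1+b)^{\kappa-1}\big(m(1+b)+y\cdot\nabla b\big)\,e^{-U}\vartheta(U/t_0)}{\Gamma(\kappa)\,|S^{n-2}|\,\Theta}\ ,$$
where we used $m\kappa=n-1$, and where $|S^0|=2$. The second expression shows that $v_0$ is bounded in $C^{1/2}$, that it is supported in $\overline{B_1}$, and that $v_0(0)$ is a positive constant independent of $U$. Now pass to polar coordinates. By \eqref{radial} we may take $a=U$ as the variable on each ray, and the first expression gives $\int Fv_0\,d\sigma=(k_0*H)(t)$.

(ii) We prove more generally that, if $0<r\le4$ and $e$ is supported in $\{r/4\le|y|\le r\}$, then
\begin{equation}\label{shell}
\Big|\int Fe\,d\sigma\Big|\le CA\,\|e(r\,\cdot)\|_{H^{1/4}(\R^{n-1})}\ .
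\end{equation}
Put $y=r\varrho\omega$, with $\omega\in S^{n-2}$ and $1/4\le\varrho\le1$, and write $U=r^mW_\omega(\varrho)$. By \eqref{U} and \eqref{radial}, $W_\omega$ is positive, bounded in $C^{1,1/2}$, and $W_\omega'\ge c>0$, uniformly in $r$ and $\omega$. The substitution $a=W_\omega(\varrho)$ gives
$$\int Fe\,d\sigma=r^{n-1}\int_{S^{n-2}}\int_0^\infty H(t-r^ma)\,\mu_\omega(a)\,da\,d\omega\ ,$$
where $\mu_\omega(W_\omega(\varrho))=(e\Theta)(r\varrho\omega)\varrho^{n-2}/W'_\omega(\varrho)$. By Lemma \ref{abel}, the dilation property and \eqref{emb}, the inner integral is at most $CAr^{-m\kappa}\|\mu_\omega\|_{H^{1/4}}$ in modulus. The powers of $r$ cancel, since $m\kappa=n-1$.

Multiplication by $C^{1/2}$ functions and bi-Lipschitz changes of variable are bounded on $H^{1/4}(\R)$, as one sees from the Gagliardo seminorm. Hence $\|\mu_\omega\|_{H^{1/4}}$ is bounded by a constant times the $H^{1/4}$ norm of $\varrho\mapsto e(r\varrho\omega)$. The $L^2(S^{n-2})$ norm of this last quantity is at most $C\|e(r\,\cdot)\|_{H^{1/4}}$, by interpolation between $L^2$ and $H^1$. This proves \eqref{shell}, and the case $r=4$ is (ii).

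(iii) Write $e=\frac{e(0)}{v_0(0)}v_0+e'$, so that $e'(0)=0$. By (i) and \eqref{trunc} we have $|\int Fv_0\,d\sigma|\le\frac54A$. By a smooth dyadic partition of unity, $e'=\sum_{j\ge0}e_j$, where $e_j$ is supported in $\{r/4\le|y|\le r\}$ with $r=2^{2-j}$, and
$$\|e_j(r\,\cdot)\|_{H^{1/4}}\le C\|e_j(r\,\cdot)\|_{C^{1/3}}\le Cr^{1/3}\|e\|_{C^{1/3}}\ .$$
We conclude by summing \eqref{shell} over $j$.
\end{proof}

We now turn to the continuation of the data from $\Sigma$. Let
$$D=\overline{B_5}\times[\rho_0/4,\rho_0/2]\ ,\qquad\cW=\{2\le|y|\le3\}\times(0,\rho_0/4)\ .$$
The set $D$ is compact in $Q$, while $\cW$ is a wall which reaches the boundary and surrounds the support of $v_0$. The first estimate is classical; compare \cite{ARRV}.

\begin{lemma}[Interior stability for a Cauchy problem]\label{interior}
Let $O$ be as in Theorem \ref{local}. There are $\tau_0\in(0,1)$ and $C$, depending only on $O$, $\cC$ and $D$, with the following property. If $w$ is harmonic in $O$, $\|w\|_{H^1(O)}\le M$ and $\|w\|_{L^2(\Sigma)}+\|\dn w\|_{L^2(\Sigma)}\le\eps\le M$, then $\|w\|_{H^1(D)}\le C\eps^{\tau_0}M^{1-\tau_0}$.
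\end{lemma}

\begin{proof}
Extend $w$ by zero to $O\cup\cC$. Its Laplacian there is the restriction of the compactly supported distribution $\psi\mapsto\int_\Sigma(w\,\dn\psi-\psi\,\dn w)$, whose norm in $H^{-2}(\R^n)$ is at most $C\eps$. The Newtonian potential $P$ of this distribution satisfies $\|P\|_{L^2(O\cup\cC)}\le C\eps$. The function $w-P$ is harmonic in the connected open set $O\cup\cC$. Its $L^2$ norm is at most $CM$ in that set, and at most $C\eps$ in a fixed ball contained in $\cC\setminus\overline\Om$. The three spheres inequality along a finite chain of balls bounds $w-P$, and hence $w$, by $C\eps^{\tau_0}M^{1-\tau_0}$ in $L^2$ of a neighbourhood of $D$. Caccioppoli's inequality completes the proof.
\end{proof}

\begin{proposition}[A Cauchy problem with a rough boundary source]\label{carleman}
There are $c_0,C_0>0$, depending only on the coordinates, and $C,\lambda_0$, depending also on $L$, with the following property. Let $w\in H^1(Q)$ be harmonic, with $\dn w=qw+F$ on $B_6$, where $|q|\le L$ and $F\in L^2(B_6)$. Then for every $\lambda\ge\lambda_0$
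$$\|w\|_{L^2(\cW)}\le C\Big(\lambda^{-1/2}\|F\|_*+e^{-c_0\lambda}\|w\|_{H^1(Q)}+e^{C_0\lambda}\|w\|_{H^1(D)}\Big)\ .$$
\end{proposition}

\begin{proof}
Let $\beta(y)\ge0$ be smooth, with $\beta=0$ for $2\le|y|\le3$, and $\beta=\rho_0$ for $|y|\le3/2$ and for $|y|\ge7/2$. Set
$$\phi=e^{\gamma(\rho-\beta(y))}-1\ ,\qquad\|z\|_\lambda=\lambda\|e^{\lambda\phi}z\|_{L^2(Q)}+\|\nabla(e^{\lambda\phi}z)\|_{L^2(Q)}\ .$$
If $\gamma$ is fixed large enough, depending only on the coordinates, then for large $\lambda$
\begin{equation}\label{C}
\lambda^{1/2}\|Z\|_\lambda\le C\|e^{\lambda\phi}\Delta Z\|_{L^2(Q)}
\end{equation}
for all $Z\in H^2(Q)$ which satisfy $\dn Z=0$ on $B_6$ and vanish for $|y|\ge5$ and for $\rho\ge3\rho_0/4$.

This is the Carleman estimate for the Neumann condition \cite{LR}. It also follows from the classical interior estimate \cite[Chapter 8]{Ho}, \cite{Le}. The latter is inequality \eqref{C} for compactly supported functions, a real elliptic operator with Lipschitz principal coefficients, and a weight $e^{\gamma\psi}$ with $\nabla\psi\ne0$ and $\gamma$ large. To deduce \eqref{C}, extend $Z$ and the coefficients $a^{ij}$ evenly in $\rho$, keep the same formula for $\phi$, and note that $\phi(y,-\rho)\le\phi(y,\rho)$ for $\rho>0$.

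Let $\alpha_1\in C_c^\infty(\{1<|y|<4\})$ be equal to $1$ for $3/2\le|y|\le7/2$. Let $\zeta(\rho)$ be smooth, equal to $1$ for $\rho\le\rho_0/4$ and to $0$ for $\rho\ge\rho_0/2$. The function $z=\alpha_1\zeta w$ satisfies $\dn z=qz+\alpha_1F$ on $B_6$. Its Laplacian is supported in the union of $D$ and a set where $\rho-\beta\le-\rho_0/2$. Therefore
\begin{equation}\label{comm}
\|e^{\lambda\phi}\Delta z\|_{L^2(Q)}\le C\big(e^{-c_0\lambda}\|w\|_{H^1(Q)}+e^{C_0\lambda}\|w\|_{H^1(D)}\big)\ .
\end{equation}

We remove the Neumann data of $z$ by means of a screened problem. Let $\Lambda^2=\lambda^2(1+\max|\nabla\phi|^2)$, and let $W\in H^1(Q)$ solve
$$\int_Q(\nabla W\cdot\nabla\psi+\Lambda^2W\psi)=\int_{B_6}(qz+\alpha_1F)\psi\,d\sigma\qquad\mbox{for every }\psi\in H^1(Q)\ .$$
Take $\psi=e^{2\lambda\phi}W$ and write $\tilde W=e^{\lambda\phi}W$. The left hand side becomes
$$\int_Q\big(|\nabla\tilde W|^2+(\Lambda^2-\lambda^2|\nabla\phi|^2)\tilde W^2\big)\ge\tfrac12\|W\|^2_\lambda\ .$$
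By the trace inequality $\|e^{\lambda\phi}z\|_{L^2(B_6)}\le C\lambda^{-1/2}\|z\|_\lambda$, applied to $z$ and to $W$, the term containing $q$ is at most $C\lambda^{-1}\|z\|_\lambda\|W\|_\lambda$. Since $\phi(y,0)\le0$, the function $e^{\lambda\phi(y,0)}$ is bounded by $1$ and its gradient is bounded by $C\lambda$. Hence
$$\|\alpha_1e^{\lambda\phi(\cdot,0)}\tilde W\|_{H^{1/2}(\R^{n-1})}\le C\|e^{\lambda\phi(\cdot,0)}\tilde W\|_{H^1(Q)}\le C\|W\|_\lambda\ ,$$
and the term containing $F$ is at most $C\|F\|_*\|W\|_\lambda$. We obtain
\begin{equation}\label{W}
\|W\|_\lambda\le C\big(\lambda^{-1}\|z\|_\lambda+\|F\|_*\big)\ .
\end{equation}

Let $\chi_2$ be a smooth cutoff, independent of $\rho$ near $\rho=0$, equal to $1$ on $\overline{B_4}\times[0,\rho_0/2]$, and vanishing for $|y|\ge5$ and for $\rho\ge3\rho_0/4$. The function $Z=z-\chi_2W$ has zero Neumann data and its Laplacian is in $L^2$, so $Z\in H^2(Q)$. Since $\Delta W=\Lambda^2W$, we have $\|e^{\lambda\phi}\Delta(\chi_2W)\|_{L^2}\le C\lambda\|W\|_\lambda$. By \eqref{C} and \eqref{W},
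\begin{align*}
\|z\|_\lambda&\le C\big(\lambda^{-1/2}\|e^{\lambda\phi}\Delta z\|_{L^2}+\lambda^{1/2}\|W\|_\lambda\big)\\
&\le C\big(\lambda^{-1/2}\|e^{\lambda\phi}\Delta z\|_{L^2}+\lambda^{-1/2}\|z\|_\lambda+\lambda^{1/2}\|F\|_*\big)\ .
\end{align*}
For large $\lambda$ the middle term is absorbed. On $\cW$ we have $z=w$ and $\phi\ge0$, so that $\lambda\|w\|_{L^2(\cW)}\le\|z\|_\lambda$. The result follows from \eqref{comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Replacing $f_i(t)$ by $f_i(Rt)/R$ and $u_i$ by $u_i/R$, we may assume that $R=1$. Choose the even integer $m$ so large that $\kappa<1/4$ and $1/(1+\kappa)\ge\theta$. Let $t_0$ be as in \eqref{trunc}, and let $\cG,E$ be given by Theorem \ref{flat}.

Put $h=f_1-f_2$, fix a sign, and let $H(t)=h(\pm e^t)$ for $t\le0$. This function is bounded by $2L$ and is $2L$-Lipschitz, so that $A\le 2L$. By Lemma \ref{abel} it is enough to prove that
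\begin{equation}\label{goal}
A\le C\eps^\tau M^{1-\tau}\ .
\end{equation}

Fix $t\le0$. Let $u_1\in\cS(f_1,1)$ be the solution given by Theorem \ref{flat} for $s=\pm e^t$, and let $u_2$ be associated with it as in the hypothesis. On $B_6$ the difference $w=u_1-u_2$ satisfies
\begin{equation}\label{lin}
\dn w=qw+F\ ,\qquad F=h(u_1)\ ,\qquad q=\frac{f_2(u_1)-f_2(u_2)}{u_1-u_2}\ ,
\end{equation}
where $q=0$ if $u_1=u_2$. Thus $|q|\le L$, and $F=H(t-U)$ on $B_4$. We extend $q$ by zero to $\G_1$.

Let $v_0$ and $C_1$ be as in Lemma \ref{averages}, and let $v$ and $C_2$ be given by Proposition \ref{test}. Let $\alpha_3\in C_c^\infty(B_3)$ be equal to $1$ on $B_2$. Then $\alpha_3v-v_0=\alpha_3(v-v_0)$. We fix $\eta$ in Proposition \ref{test} so small that $C_1\|\alpha_3(v-v_0)\|_{C^{1/3}}\le1/4$. By \eqref{trunc} and Lemma \ref{averages}(i),(iii),
\begin{equation}\label{half}
|(k*H)(t)|\le\frac A2+\Big|\int F\alpha_3v\,d\sigma\Big|\ .
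\end{equation}

Set $\chi_3=\alpha_3(y)\zeta(\rho)$, with $\zeta$ as in the previous proof. We test the equation of $w$ with $\chi_3v$ and that of $v$ with $\chi_3w$. The terms containing $q$ cancel. Since $\dn\chi_3=0$, we find
$$\int F\alpha_3v\,d\sigma=\int_Q(v\nabla w-w\nabla v)\cdot\nabla\chi_3=-\int_Qw\,(2\nabla v\cdot\nabla\chi_3+v\Delta\chi_3)\ .$$
The last integrand vanishes outside $\cW\cup D$, so the integral is at most $CC_2\|w\|_{L^2(\cW\cup D)}$ in modulus. We estimate this norm by Proposition \ref{carleman}, Lemma \ref{averages}(ii) and Lemma \ref{interior}. Inserting the result in \eqref{half} and taking the supremum over $t\le0$, we get
$$A\le\frac A2+C_3\Big(\lambda^{-1/2}A+e^{-c_0\lambda}M+e^{C_0\lambda}\eps^{\tau_0}M^{1-\tau_0}\Big)\qquad\mbox{for every }\lambda\ge\lambda_0\ .$$
Let $\lambda_1\ge\lambda_0$ satisfy $C_3\lambda_1^{-1/2}\le1/4$, and choose
$$\lambda=\lambda_1+\frac{\tau_0}{c_0+C_0}\log\frac M\eps\ .$$
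This gives \eqref{goal} with $\tau=c_0\tau_0/(c_0+C_0)$. The constants $C_3$ and $\lambda_1$ depend on $m$, but $\tau$ does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Again we may assume that $R=1$. We first observe that, if $w\in V$ is harmonic, $\dn w=qw+F$ on $\G_1$ with $|q|\le L$, and $\dn w=g$ on $\G_2$, then
\begin{equation}\label{apriori}
\|w\|_{H^1(\Om)}\le C\big(\|F\|_{L^2(\G_1)}+\|g\|_{L^2(\G_2)}+\|w\|_{L^2(\Sigma)}\big)\ .
\end{equation}
Otherwise there would be a sequence $w_i$ of unit norm for which the terms in brackets tend to zero. Testing the equation with $w_i$, we see that $\|w_i\|_{L^2(\G_1)}$ stays away from zero. By the compactness of the trace, a weak limit of $w_i$ would be a nonzero harmonic function with zero Cauchy data on $\Sigma$, which is impossible.

Let $\delta=\|f_1-f_2\|_{L^\infty(-1,1)}$, so that $\delta\le2L$. If $\delta\le\eps$ the estimate is trivial, so we assume that $\eps<\delta$. For $u_1\in\cS(f_1,1)$ and $u_2$ as in \eqref{close}, equation \eqref{lin} holds on all of $\G_1$. Since $|u_1|\le1$ on $\G_1$, we have $|F|\le\delta$, and \eqref{apriori} gives $\|u_1-u_2\|_{H^1(\Om)}\le C_4\delta$ with $C_4\ge1$.

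We apply Theorem \ref{local} with $O=\Om$, with $M=C_4\delta$ and with an exponent $\theta'\in(0,1)$. This yields $\delta\le C(\eps^\tau\delta^{1-\tau})^{\theta'}$, that is
$$\delta\le C\eps^{\frac{\tau\theta'}{1-(1-\tau)\theta'}}\ .$$
As $\tau$ does not depend on $\theta'$, this exponent takes all the values in $(0,1)$ when $\theta'$ ranges over $(0,1)$. We choose $\theta'$ so that it equals $\theta$, and we take the corresponding $\cG$ and $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Choose $g_1,\dots,g_J$ in the ball of radius $E$ of $\cG$ so that every point of this ball is within a distance $CJ^{-1/N}$ of one of them. Given $u_1=u[f_1,g]\in\cS(f_1,1)$, let $g_j$ be the nearest point to $g$ and put $u_2=u[f_2,g_j]$. By \eqref{wp}, condition \eqref{close} holds with $\eps$ equal to a constant times the bracket in the statement. Now apply Theorem \ref{main}.
\end{proof}

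\section{The limits of stability}
\begin{proof}[Proof of Theorem \ref{limits}]
(i) Let $f_\delta(t)=L_0\max\{\delta-|t-1/2|,0\}$. Put $u=u[0,g]$ and $w=u[f_\delta,g]-u$. By the choice of $L_0$,
$$\cE(w,w)=\int_{\G_1}f_\delta(u+w)w\le\int_{\G_1}f_\delta(u)|w|+\frac12\cE(w,w)\ .$$
Hence $\|w\|_{H^1(\Om)}\le C\delta\,\sigma(\{|u-1/2|<\delta\})^{1/2}$, where $\sigma$ is the surface measure on $\G_1$. We must show that this measure tends to zero uniformly for $\|u\|_{H^1(\Om)}\le E$.

Suppose that this fails along sequences $\delta_i\to0$ and $u_i$. We may assume that $u_i$ converges weakly in $V$, and a.e.\ on $\G_1$, to a function $u$. Then $u$ is harmonic, $\dn u=0$ on $\G_1$, and $u=1/2$ on a subset of $\G_1$ of positive measure. The function $u$ is smooth up to $\G_1$. At a density point of that subset all the tangential derivatives of $u-1/2$ vanish. By the Neumann condition and the equation, so do all the other derivatives.

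The even reflection of $u-1/2$ in boundary normal coordinates solves an elliptic equation with Lipschitz principal coefficients and bounded first order ones. For such equations a solution vanishing to infinite order at a point is identically zero \cite{AKS}. Thus $u\equiv1/2$, which contradicts the condition on $\G_D$.

(ii) Let $d(x)={\rm dist}(x,\G_1)$ and $d_0=\min_{\overline\Sigma}d>0$, and let $\lambda\ge1$. Let $e_1,\dots,e_P$ be the orthonormal Neumann eigenfunctions of $\Om$ with eigenvalue less than $2\lambda^2$. Since $\Om$ is Lipschitz, $1\le P\le C\lambda^n$.

Split $I$ into $l=JP+1$ equal intervals. On the $i$-th one let $\varphi_i$ be the tent function with slopes $\pm L_0$, extended by zero. For $a\in\partial[-1,1]^l$ put
$$f_a=\sum_ia_i\varphi_i\in\cF^0_L\ ,\qquad w_{a,j}=u[f_a,g_j]-u[f_{-a},g_j]\ .$$
The map $a\mapsto\big(\int_\Om e^{\lambda d}w_{a,j}\,e_i\big)_{i,j}\in\R^{JP}$ is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $a$.

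For this $a$ and any $j$, we have $w_{a,j}=KS$ with $|S|\le L_0$. The function $z=e^{\lambda d}w_{a,j}$ is orthogonal to $e_1,\dots,e_P$, so that $2\lambda^2\|z\|^2_{L^2(\Om)}\le\cE(z,z)$. Testing the equation of $w_{a,j}$ with $e^{\lambda d}z$, we get
$$\cE(z,z)\le\lambda^2\|z\|^2_{L^2(\Om)}+\int_{\G_1}Sz\le\frac12\cE(z,z)+C\cE(z,z)^{1/2}\ .$$
Thus $\|z\|_{H^1(\Om)}\le C$, and $\|w_{a,j}\|_{L^2(\Sigma)}\le Ce^{-\lambda d_0}$. This is at most $\eps$ if $\lambda=C'|\log\eps|$ with $C'$ large enough. On the other hand,
$$\|f_a-f_{-a}\|_{L^\infty(I)}=\frac{L_0|I|}{l}\ge\frac{c\,|I|}{J\,|\log\eps|^n}\ .$$
The laws $f_1=f_a$ and $f_2=f_{-a}$ have the required properties.
\end{proof}

\end{document}
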